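\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}

\title[Superpolynomially many limit cycles]{A superpolynomial lower bound for the number of limit cycles\\ of piecewise linear Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34C07, 34A36, 34C05, 37G15}
\keywords{Piecewise linear Li\'enard system; limit cycle; Smale's thirteenth problem; exponential sum; transition map}

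\begin{document}

\begin{abstract}
We consider the Li\'enard system \(\dot x=y-F(x)\), \(\dot y=-g(x)\), in which \(F\) and \(g\) are piecewise linear with \(m\) switching values. For \(g(x)=x\), Cai et al. [arXiv:2610.10050] and Chen et al. [arXiv:2610.11916] placed the maximum number of limit cycles between a linear function of \(m\) and \(2^{\OO(m^2)}\). We prove that no polynomial in \(m\) is an upper bound when \(g\) is allowed to be piecewise linear, continuous and strictly increasing. For all large \(m\), we construct such systems with a single equilibrium and at least
\(m^{\frac1{100}\sqrt{\ln m/\ln\ln m}}\)
nested hyperbolic crossing limit cycles. The function \(F\) may be taken continuous, or with \(m\) jump points and no fold points. The piecewise linear analogue of Smale's thirteenth problem therefore has a negative answer.
\end{abstract}

\maketitle

\section{Introduction and main results}

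Smale's version of Hilbert's sixteenth problem asks whether the number of limit cycles of a planar polynomial vector field is bounded by a fixed power of its degree \cite[Problem~13]{Smale}. He singled out Li\'enard systems as a test case. Lundberg \cite{Lun} has recently shown that the exponent for general polynomial fields cannot be smaller than four. For a piecewise linear system, the number of switching lines takes the place of the degree, and the same question can be asked: is the number of limit cycles bounded by a polynomial in the number of switching lines?

We study this question for the Li\'enard system
\begin{equation}\label{eq:system}
\dot x=y-F(x),\qquad \dot y=-g(x),
\end{equation}
with \(F\) and \(g\) piecewise linear. This is the standard normal form for continuous planar piecewise linear systems with parallel switching lines \cite{CFPT,LPV}. For continuous \(F\), it describes the oscillator \(\ddot x+F'(x)\dot x+g(x)=0\), with piecewise constant damping and a piecewise linear spring.

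The growth problem has been studied mainly for \(g(x)=x\). Tonnelier \cite{T} conjectured that the maximum number of limit cycles is then \(m\) if \(F\) is continuous with \(m\) fold points, and \(2m\) if \(F\) has \(m\) jump points and no fold points. The conjecture holds for one or two fold points and for one jump point; see \cite{LPV} and the account in \cite{CJLL}. Chen et al. \cite{CLZZ} showed that the conjectured numbers are attained for every \(m\). Both parts of the conjecture were then disproved. Cai et al. \cite{CCJL} obtained \(3m-4\) limit cycles in the continuous case, and Chen et al. \cite{CJLL} obtained \(4m-2\) in the discontinuous case.

The known upper bounds are of a very different size. For one switching line, Carmona et al. \cite{CFN} bounded the number of crossing limit cycles of an arbitrary planar piecewise linear system by eight, and Xu and Yu \cite{XY} have announced the sharp bound three. For arbitrary \(m\) and \(g(x)=x\), Pfaffian estimates give \(2^{28(m+1)^2}\) in the continuous case \cite{CCJL} and \(2^{224(m+1)^2}\) in the discontinuous case \cite{CJLL}. Since system \eqref{eq:system} has only \(\OO(m)\) parameters, one might expect the truth to lie near the linear lower bounds. We show that the growth is faster than every polynomial, even if \(g\) is continuous and strictly increasing.

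We first fix the classes of systems. As in \cite{CJLL}, a \emph{jump point} of \(F\) is a point at which its one-sided limits differ. A \emph{fold point} is a point of continuity at which its one-sided slopes differ.

\begin{definition}
Let \(x_1<\cdots<x_m\) be nonzero numbers, and let \(F\) and \(g\) be affine on each component of \(\R\setminus\{x_1,\cdots,x_m\}\). Assume that \(g\) is continuous and strictly increasing, with \(g(0)=0\).
\begin{enumerate}
\item[\textnormal{\textbf{(i)}}] We write \((F,g)\in\mathcal L_m^{c}\) if every \(x_i\) is a fold point of \(F\).
\item[\textnormal{\textbf{(ii)}}] We write \((F,g)\in\mathcal L_m^{d}\) if every \(x_i\) is a jump point of \(F\).
\end{enumerate}
\end{definition}

In both classes, \((0,F(0))\) is the only equilibrium. A periodic orbit is called \emph{crossing} if, wherever it meets a switching line, the two one-sided values of \(\dot x\) are nonzero and have the same sign. It is \emph{hyperbolic} if its multiplier differs from \(1\). No other periodic orbits are counted below, so no convention on sliding motion is needed. Let \(N_m^c\) and \(N_m^d\) be the suprema of the number of hyperbolic crossing limit cycles of \eqref{eq:system} over \(\mathcal L_m^c\) and \(\mathcal L_m^d\), respectively.

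\begin{theorem}\label{thm:main}
Let \(q\ge4\) be an even integer, and let \(m\ge q^{24q^2}\). Each of the classes \(\mathcal L_m^c\) and \(\mathcal L_m^d\) contains a pair \((F,g)\) for which system \eqref{eq:system} has at least \(q^{q^3}-1\) nested hyperbolic crossing limit cycles.
\end{theorem}

Choosing \(q\) in terms of \(m\) gives the following rate of growth.

\begin{theorem}\label{thm:growth}
For all sufficiently large \(m\),
\[
\min\{N_m^c,N_m^d\}\ \ge\ m^{\frac1{100}\sqrt{\ln m/\ln\ln m}}.
\]
In particular, the number of limit cycles of a continuous planar piecewise linear system with \(m\) parallel switching lines has no upper bound that is polynomial in \(m\).
\end{theorem}

The fold points of \(g\) are essential to the construction. The theorems do not decide whether a polynomial bound holds in Tonnelier's subclass \(g(x)=x\). We return to this point at the end of the paper.

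The proof has three steps. First, we construct a real exponential sum which has a short formula but changes sign very often. Its dominant term determines the digits of the independent variable one after another. Hierarchies of weights of this kind appear in the lower bounds of Carstensen \cite{Car} and of Mulmuley and Shah \cite{MS} for parametric shortest paths. The problem of how many dominant terms a short formula can have was studied in \cite{KPTT,HY}. The short formula comes from interpolation, a device due to Ben-Or (see \cite{NW}). The key point is that \(q\) interpolation variables suffice for \(q^2\) digits, because each variable is reused at \(q\) different scales.

Second, we turn the formula into a composition of transition maps of linear systems. Sums become compositions and products become commutators, following the idea of Barrington \cite{Bar} and of Ben-Or and Cleve \cite{BC}. The main difficulty is that commutators need inverses, whereas the sign condition on \(g\) prevents us from reversing a transition. In particular, the maps \(y\mapsto y^\beta\) that we obtain have \(\beta<1\). We overcome this by prescribing a long jet at infinity together with each power map, and by letting the exponents decrease slowly along the composition. Third, we place one composition in each half-plane and close the orbits far below the graph of \(F\).

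Section~2 constructs the exponential sum, and Section~3 realizes it by transition maps. Section~4 assembles the Li\'enard system and proves Theorems~\ref{thm:main} and~\ref{thm:growth}.

\section{The exponential sum}

A \emph{monomial} is a function \(ce^{\sigma t}\) with \(c,\sigma\in\R\). A \emph{formula} is an expression built from monomials by sums and products of two expressions. Its \emph{size} is the number of occurrences of monomials in it. Its \emph{depth} is the largest number of nested products. Thus a product of at most \(k\) formulas of depth at most \(p\) can be written with depth at most \(p+\lceil\log_2k\rceil\), and sums do not increase the depth.

Fix an even integer \(q\ge4\), and put
\[
k=q^2,\qquad n=q^q.
\]
In this section, the index \(j\) ranges over \(1,\cdots,k\), congruences are taken modulo \(q\), and the constants in \(\OO(\cdot)\) depend only on \(q\).

Let \(\V\) be the set of nonempty sequences \(v=(j_1,\cdots,j_e)\) in \(\{1,\cdots,k\}\) such that \(j_{i+1}<j_i-q\) for \(1\le i<e\). The \emph{type} of \(v\) is its last entry \(\tau(v)=j_e\). We regard \(\V\) as a forest. Its roots are \((1),\cdots,(k)\), and the children of \(v\) are the sequences \((v,i)\) with \(1\le i<\tau(v)-q\). Since \((e-1)(q+1)\le q^2-1\), every sequence has length \(e\le q\). A sequence is determined by the set of its entries, so \(|\V|\le k^q=q^{2q}\).

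A \emph{labeling} is a map \(d:\V\to\{0,\cdots,n-1\}\), \(v\mapsto d_v\). For a small \(\varepsilon>0\), put \(\theta_j=\varepsilon^{kj}\) and
\[
\pi_j(d)=\sum_{i<j}\varepsilon^id_{(i)},\qquad
\pi_j^v(d)=\sum_{i<j}\varepsilon^id_{(v,i)}\quad\text{for }j\le\tau(v)-q.
\]
The first sum uses the labels of the roots, and the second those of the children of \(v\). Define
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(d,t)={}&\sum_{v\in\V}\theta_{\tau(v)}\bigl(\varepsilon^{\tau(v)}d_v^2-2td_v\bigr)\\
&+2\sum_{v\in\V}d_v\Biggl(\sum_{j\equiv\tau(v)}\theta_j\pi_j(d)
-\sum_{\substack{j\equiv\tau(v)\\ j<\tau(v)}}\theta_j\pi_j^v(d)\Biggr).
\end{aligned}
\end{equation}
A vertex of type \(l\) is meant to find the \(l\)-th digit of \(t\). For this, the earlier digits must be subtracted from \(t\). The roots supply them through a sum that is common to the whole residue class of \(l\). The children cancel the larger terms of that sum, which are intended for smaller types.

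For \(h=(h_1,\cdots,h_k)\in\{0,\cdots,n-1\}^k\), set
\[
t_h=\sum_{i=1}^k\varepsilon^ih_i,\qquad d^h_v=h_{\tau(v)}.
\]

\begin{lemma}\label{lem:minimizer}
If \(\varepsilon\) is sufficiently small, then for every \(h\) the labeling \(d^h\) is the unique minimizer of \(Q(\cdot,t_h)\).
\end{lemma}

\begin{proof}
Fix \(h\) and write \(\bar\pi_j=\sum_{i<j}\varepsilon^ih_i\). For \(1\le l\le k\) and \(0\le x<n\), put
\[
\varphi_l(x)=\theta_l\bigl(\varepsilon^lx^2-2t_hx\bigr)
+2x\sum_{\substack{j\equiv l\\ j\ge l}}\theta_j\bar\pi_j.
\]
We have \(t_h-\bar\pi_l=\varepsilon^lh_l+\OO(\varepsilon^{l+1})\), \(\bar\pi_j=\OO(\varepsilon)\), and
\begin{equation}\label{eq:scales}
\theta_j\varepsilon\le\theta_l\varepsilon^{k+1}\le\theta_l\varepsilon^{l+1}\qquad\text{for }j>l.
\end{equation}
Hence
\begin{equation}\label{eq:phi}
\varphi_l(x)=\theta_l\varepsilon^l\bigl(x^2-2h_lx+\OO(\varepsilon)\bigr).
\end{equation}
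For \(d=d^h\), all the sums \(\pi_j(d)\) and \(\pi_j^v(d)\) equal \(\bar\pi_j\). Therefore
\[
Q(d^h,t_h)=\sum_{v\in\V}\varphi_{\tau(v)}(d_v^h).
\]

Now let \(d\ne d^h\), and let \(l\) be the smallest type of a vertex at which the two labelings differ. For \(j\le l\), the sums \(\pi_j(d)\) and \(\pi_j^v(d)\) involve only vertices of type less than \(l\), so they still equal \(\bar\pi_j\). For \(j>l\), they differ from \(\bar\pi_j\) by \(\OO(\varepsilon)\). By \eqref{eq:scales},
\[
Q(d,t_h)=\sum_{v\in\V}\varphi_{\tau(v)}(d_v)+\OO(\theta_l\varepsilon^{l+1}).
\]
Vertices of type less than \(l\) contribute equally to the two sums. Those of type greater than \(l\) contribute \(\OO(\theta_l\varepsilon^{l+1})\), by \eqref{eq:scales} and \eqref{eq:phi}. Consequently,
\[
Q(d,t_h)-Q(d^h,t_h)
=\theta_l\varepsilon^l\Biggl(\sum_{\tau(v)=l}(d_v-h_l)^2+\OO(\varepsilon)\Biggr).
\]
The sum of squares is at least \(1\), which proves the lemma.
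\end{proof}

Fix such an \(\varepsilon\) with \(\varepsilon<1/n\). For \(K>0\), define
\begin{equation}\label{eq:f}
f(t)=\sum_d(-1)^{d_{(k)}}e^{-KQ(d,t)},
\end{equation}
where the sum runs over all labelings. Each term is a monomial, because \(Q\) is affine in \(t\). The next lemma gives a much shorter expression for \(f\).

\begin{lemma}\label{lem:formula}
The function \(f\) has a formula whose size \(S\) and depth \(p\) satisfy \(S\le q^{8q^2}\) and \(2^p\le q^{q^2}\).
\end{lemma}

\begin{proof}
For \(b=1,\cdots,q\), put
\[
U_b(d)=\sum_{\tau(v)\equiv b}d_v,\qquad
M_b(d)=\sum_{j\equiv b}\theta_j\pi_j(d).
\]
Then \(Q=Q_0+2\sum_bU_bM_b\), where every term of \(Q_0\) involves either one vertex, or one vertex and its parent. The functions \(M_b\) are linear in the labels of the roots. The integers \(U_b\) satisfy \(0\le U_b<G\), where \(G=q^{3q}\ge n|\V|\).

Inverting a Vandermonde matrix gives real numbers \(c_{u,z}\) such that, for \(u,x\in\{0,\cdots,G-1\}\),
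\[
\sum_{z=1}^Gc_{u,z}z^x=
\begin{cases}1,&x=u,\\0,&x\ne u.\end{cases}
\]
Hence, for every labeling,
\[
e^{-2KU_bM_b}=\sum_{u=0}^{G-1}\sum_{z=1}^Gc_{u,z}\,z^{U_b}e^{-2KuM_b}.
\]
For fixed \(u\) and \(z\), both \(z^{U_b}\) and \(e^{-2KuM_b}\) are products of factors depending on one label each. Substituting these \(q\) identities into \eqref{eq:f}, we write \(f\) as a sum of \(G^{2q}\) functions of the form
\begin{equation}\label{eq:forest}
\sum_d\prod_{v\in\V}\mu_v(d_{v^-},d_v).
\end{equation}
Here \(v^-\) is the parent of \(v\), each \(\mu_v(x,x')\) is a monomial in \(t\), and the first argument is absent when \(v\) is a root.

Define recursively
\[
Z_v(x)=\sum_{x'=0}^{n-1}\mu_v(x,x')\prod_{v'\text{ child of }v}Z_{v'}(x').
\]
Then \eqref{eq:forest} equals \(Z_{(1)}\cdots Z_{(k)}\). Every product here has at most \(k\) factors. By induction, if the subtree at \(v\) has at most \(e\) generations, then \(Z_v(x)\) has a formula of size at most \((nk)^e\) and depth at most \(e\lceil\log_2k\rceil\). Since \(e\le q\) and \(q\ge4\),
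\[
S\le G^{2q}k(nk)^q=q^{7q^2+2q+2}\le q^{8q^2},
\qquad
2^p\le(2k)^{q+1}\le q^{3(q+1)}\le q^{q^2}.\qedhere
\]
\end{proof}

We say that a function \emph{alternates at \(N\) points} if it takes nonzero values of alternating signs at \(N\) points listed in increasing order.

\begin{proposition}\label{prop:sum}
For every even \(q\ge4\), there is a function that alternates at \(q^{q^3}\) points and has a formula of size \(S\le q^{8q^2}\) and depth \(p\) with \(2^p\le q^{q^2}\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minimizer}, if \(K\) is large, then \(f(t_h)\) has the sign \((-1)^{h_k}\) for every \(h\). Since \(\varepsilon<1/n\), the \(n^k=q^{q^3}\) points \(t_h\) increase in the lexicographic order of \(h\). In this order, \(h_k\) runs cyclically through \(0,\cdots,n-1\). As \(n\) is even, the signs alternate. Lemma~\ref{lem:formula} supplies the formula.
\end{proof}

\section{The transition maps}

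A \emph{strip} is a quadruple \((\xi_0,\xi_1,a,b)\) of real numbers with \(0<\xi_0<\xi_1\). Its \emph{transition map} sends \(y(\xi_0)\) to \(y(\xi_1)\), where \(y\) is a solution of
\begin{equation}\label{eq:strip}
\frac{\dd y}{\dd\xi}=-\frac{\xi}{y-a\xi-b},\qquad
y>a\xi+b\quad\text{on }[\xi_0,\xi_1].
\end{equation}
This map is analytic and increasing, and its domain is open. A \emph{passage of length \(\ell\)} is a composition of \(\ell\) transition maps. The \(\xi\)-intervals of the strips in a passage need not be related to one another.

\begin{definition}
A continuous function \(\Phi\) on an open interval is \emph{\(\ell\)-realizable} if, on every compact subinterval, it is a uniform limit of maps \(A\circ T\), where \(A\) is affine and increasing and \(T\) is a passage of length at most \(\ell\).
\end{definition}

Increasing affine maps are \(0\)-realizable, and locally uniform limits of \(\ell\)-realizable functions are \(\ell\)-realizable.

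\begin{lemma}\label{lem:composition}
Let \(\Phi_i\) be \(\ell_i\)-realizable for \(i=1,2\), and let \(\Phi_1\) take its values in the domain of \(\Phi_2\). Then \(\Phi_2\circ\Phi_1\) is \((\ell_1+\ell_2)\)-realizable.
\end{lemma}

\begin{proof}
Conjugation by \(y\mapsto\lambda y+c\), \(\lambda>0\), turns the transition map of \((\xi_0,\xi_1,a,b)\) into that of \((\lambda\xi_0,\lambda\xi_1,a,\lambda b+c)\). Hence it preserves passages and their lengths. Given a compact interval \(J\), approximate \(\Phi_2\) by \(A_2\circ T_2\) on a compact neighborhood of \(\Phi_1(J)\). Then approximate \(\Phi_1\) by \(A_1\circ T_1\) on \(J\). The composition of the two approximations is
\[
(A_2\circ A_1)\circ(A_1^{-1}\circ T_2\circ A_1)\circ T_1,
\]
which has the required form.
\end{proof}

Power maps arise from a linear node. Fix \(\beta\in(0,1)\), and put
\[
\gamma=1-\beta,\qquad \rho=\gamma^{-1/2},\qquad
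a=-(\rho+\rho^{-1}),\qquad \omega=\rho-\rho^{-1}>0.
\]
Along the solutions of \eqref{eq:strip} with this \(a\) and with \(b=0\),
\begin{equation}\label{eq:lines}
\frac{\dd}{\dd\xi}\ln\Bigl(y+\frac\xi\rho\Bigr)=\frac{\rho^{-1}}{y-a\xi},
\qquad
\frac{\dd}{\dd\xi}\ln(y+\rho\xi)=\frac{\rho}{y-a\xi}.
\end{equation}
Hence
\[
I(\xi,y)=\Bigl(y+\frac\xi\rho\Bigr)(y+\rho\xi)^{-\gamma}
\]
is a first integral in the region \(\xi\ge0\), \(y+\xi/\rho>0\). This region lies above the line \(y=a\xi\).

\begin{lemma}\label{lem:power}
For every \(\xi_0\ge0\), the function \(I(\xi_0,\cdot)\) is \(1\)-realizable on \((0,\infty)\). In particular, so is \(I(0,y)=y^\beta\).
\end{lemma}

\begin{proof}
Let \(\xi_0>0\), and let \(y_0=y(\xi_0)\) range over a compact subset of \((0,\infty)\). By \eqref{eq:lines}, \(z=y+\xi/\rho\) increases, while \(y\) decreases. Thus the solution exists for all \(\xi\ge\xi_0\), and \(z=\OO(\xi)\) as \(\xi\to\infty\). The identity
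\[
z=I(\xi_0,y_0)(z+\omega\xi)^\gamma
\]
then gives \(z=\OO(\xi^\gamma)=o(\xi)\). It follows that
\[
(\omega\xi)^{-\gamma}\Bigl(y(\xi)+\frac\xi\rho\Bigr)\longrightarrow I(\xi_0,y_0)
\qquad\text{as }\xi\to\infty,
\]
uniformly in \(y_0\). This proves the lemma for \(\xi_0>0\). The case \(\xi_0=0\) follows by passing to the limit.
\end{proof}

We next perturb the node on a short initial interval. This produces, to any prescribed order, a translation of either sign in the variable \(y^j\).

\begin{lemma}\label{lem:jet}
Let \(\beta\in(0,1)\), and let \(j\ge3\) and \(D\ge1\) be integers. For every \(s\ne0\), there is a positive function \(\psi_s\) on an interval \((y_s,\infty)\), where \(y_s\to0^+\) as \(s\to0\), such that:
\begin{enumerate}
\item[\textnormal{\textbf{(i)}}] the function \(y\mapsto\psi_s(y)^\beta\) is \((D+1)\)-realizable;
\item[\textnormal{\textbf{(ii)}}] \(\psi_s(y)=(y^j+s)^{1/j}+\OO(|s|^{D/j})\) as \(s\to0\), uniformly on compact subsets of \((0,\infty)\).
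\end{enumerate}
\end{lemma}

\begin{proof}
For \(0\le\xi\le1\), the first integral
\[
w(\xi,y)=I(\xi,y)^{1/\beta}
=y\Bigl(1+\frac{\xi}{\rho y}\Bigr)^{1/\beta}\Bigl(1+\frac{\rho\xi}{y}\Bigr)^{-\gamma/\beta}
\]
is holomorphic in \(y\) for large \(|y|\), and \(w(0,y)=y\). Direct differentiation gives
\begin{equation}\label{eq:wy}
w_y=\frac{(y-a\xi)\,w}{P},\qquad P=\Bigl(y+\frac\xi\rho\Bigr)(y+\rho\xi).
\end{equation}

Put \(J_i=[(i-1)/D,i/D]\) for \(i=1,\cdots,D\). For \(\mathbf b=(b_1,\cdots,b_D)\) with \(|b_i|<1\), let \(y(\xi)\) solve
\[
\frac{\dd y}{\dd\xi}=-\frac{\xi}{y-a\xi-b_i}\quad\text{on }J_i,\qquad y(0)=y_0,
\]
and define \(\Psi_{\mathbf b}(y_0)=w(1,y(1))\). If \(R\) is large, this function is holomorphic in \((y_0,\mathbf b)\) for \(|y_0|>R\). For real \(\mathbf b\) and \(y_0>R\), the map \(y_0\mapsto y(1)\) is \(D\)-realizable, as one sees by starting the first strip at a small \(\xi_0>0\). By Lemmas~\ref{lem:composition} and~\ref{lem:power}, \(\Psi_{\mathbf b}^\beta\) is \((D+1)\)-realizable on \((R,\infty)\).

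Differentiating \(w\) along the perturbed solution, we obtain
\begin{equation}\label{eq:Psi}
\Psi_{\mathbf b}(y_0)=y_0-\sum_{i=1}^Db_i\int_{J_i}
\frac{\xi\,w_y}{(y-a\xi)(y-a\xi-b_i)}\dd\xi.
\end{equation}
The integrands are \(\OO(y_0^{-2})\). Thus
\[
\Psi_{\mathbf b}(y_0)=y_0+\sum_{\nu\ge0}C_\nu(\mathbf b)\,y_0^{-\nu-2},
\]
where the functions \(C_\nu\) are real analytic and vanish at \(\mathbf b=0\). We claim that \((C_0,\cdots,C_{D-1})\) is a local diffeomorphism at \(\mathbf b=0\).

For \(\mathbf b=0\), the solution is given by \(w(\xi,y)=y_0\). Fix \(\xi\), and use this relation to change the variable in Cauchy's formula on a large circle. By \eqref{eq:wy}, the coefficient of \(y_0^{-\nu-2}\) in \(w_y/(y-a\xi)^2\) is
\[
\frac1{2\pi\mathrm i}\oint\frac{w_y\,y_0^{\nu+1}}{(y-a\xi)^2}\dd y_0
=\frac1{2\pi\mathrm i}\oint\frac{w^{\nu+3}}{P^2}\dd y.
\]
With \(Y=y+\rho\xi\) and \(e_\nu=(\nu+3)/\beta-2\), the last integrand is \(Y^{\nu-1}(1-\omega\xi/Y)^{e_\nu}\). The coefficient is therefore \(\binom{e_\nu}{\nu}(-\omega\xi)^\nu\), and \eqref{eq:Psi} gives
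\[
\frac{\partial C_\nu}{\partial b_i}(0)
=-\binom{e_\nu}{\nu}(-\omega)^\nu\int_{J_i}\xi^{\nu+1}\dd\xi.
\]
The binomial coefficient is positive because \(e_\nu>\nu+1\). The matrix of the integrals, with \(0\le\nu<D\) and \(1\le i\le D\), is invertible. Indeed, if a real polynomial \(\chi\) of degree less than \(D\) satisfies \(\int_{J_i}\xi\chi(\xi)\dd\xi=0\) for every \(i\), then it has a zero inside each \(J_i\), so \(\chi=0\). This proves the claim.

Since \(j\ge3\), the expansion of \((y^j+s)^{1/j}-y\) at infinity contains only powers \(y^{-\nu-2}\) with \(\nu\ge0\), and its coefficients tend to zero with \(s\). By the claim, there are \(s_0>0\) and real vectors \(\mathbf b^\pm\) such that
\[
\Psi_{\mathbf b^\pm}(y)=(y^j\pm s_0)^{1/j}+\OO(y^{-D-2})\qquad\text{as }y\to\infty.
\]
Write \(s=\pm s_0r^j\) with \(r>0\), and set \(\psi_s(y)=r\Psi_{\mathbf b^\pm}(y/r)\) for \(y>rR\). Then \textbf{(i)} follows from Lemma~\ref{lem:composition}. The error in \textbf{(ii)} is \(\OO(r^{D+3})\), which completes the proof.
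\end{proof}

In a logarithmic coordinate, the maps \((y^j+s)^{1/j}\) take the form
\[
E_{\lambda,s}(t)=t+\frac1\lambda\ln\bigl(1+se^{-\lambda t}\bigr),\qquad\lambda>0.
\]
A \emph{word of length \(L\)} is a family of maps
\begin{equation}\label{eq:word}
W_\eta=E_{\lambda_L,s_L}\circ\cdots\circ E_{\lambda_1,s_1},
\qquad s_i=c_i\eta^{r_i},
\end{equation}
with fixed \(c_i\in\R\) and \(\lambda_i,r_i>0\). On any bounded open subset of \(\C\), the map \(W_\eta\) is holomorphic for small \(\eta>0\) and tends to the identity as \(\eta\to0^+\). Since \(E_{\lambda,s}^{-1}=E_{\lambda,-s}\), the inverse of a word is a word. We say that \(W_\eta\) \emph{represents} a function \(u\) if \((W_\eta-\id)/\eta\to u\) uniformly on compact subsets of \(\C\).

\begin{lemma}\label{lem:words}
Let \(f\) have a formula of size \(S\) and depth at most \(p\), all of whose monomials \(ce^{\sigma t}\) satisfy \(|\sigma|\le\sigma_*\). For every \(\lambda>3^p\sigma_*\), the function \(e^{-\lambda t}f(t)\) is represented by a word \eqref{eq:word} with
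\[
L\le4^pS,\qquad r_i\ge2^{-p},\qquad
3^{-p}\lambda-\sigma_*\le\lambda_i\le\lambda+\sigma_*.
\]
\end{lemma}

\begin{proof}
Suppose that \(U_\eta\) and \(V_\eta\) represent \(u\) and \(v\). Then \(U_\eta\circ V_\eta\) represents \(u+v\), the word \(U_\eta^{-1}\) represents \(-u\), and \(U_{c\eta}\) represents \(cu\) for \(c>0\).

Put \(\delta=\sqrt\eta\), and write \(U_\delta=\id+\delta u_\delta\) and \(V_\delta=\id+\delta v_\delta\). By Cauchy's estimates, \(u_\delta\to u\) and \(v_\delta\to v\) locally uniformly together with their derivatives. Hence
\begin{align*}
V_\delta\circ U_\delta-U_\delta\circ V_\delta
&=\delta\,(v_\delta\circ U_\delta-v_\delta)-\delta\,(u_\delta\circ V_\delta-u_\delta)\\
&=\eta\,\bigl(uv'-u'v+o(1)\bigr).
\end{align*}
Composing on the right with \((U_\delta\circ V_\delta)^{-1}\), which tends to the identity, shows that the commutator \(V_\delta\circ U_\delta\circ V_\delta^{-1}\circ U_\delta^{-1}\) represents \([u,v]=uv'-u'v\). This operation doubles the total length and halves the exponents \(r_i\).

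We now argue by induction on the formula. If \(f=ce^{\sigma t}\), take the word of length one with \(\lambda_1=\lambda-\sigma\) and \(s_1=c\lambda_1\eta\). For a sum, compose the words of the two summands. For a product \(f=f_1f_2\), both factors have depth at most \(p-1\), and
\[
\bigl[e^{-2\lambda t/3}f_1,\,e^{-\lambda t/3}f_2\bigr]
-\bigl[e^{-\lambda t/3}f_1,\,e^{-2\lambda t/3}f_2\bigr]
=\frac{2\lambda}3\,e^{-\lambda t}f_1f_2.
\]
The induction hypothesis applies to the four functions in the brackets, since \(\lambda/3>3^{p-1}\sigma_*\). Each of the two commutators has length at most \(2\cdot4^{p-1}S\). The bounds for \(r_i\) and \(\lambda_i\) follow from those for the factors.
\end{proof}

The rates \(\lambda_i\) in a word go up and down, whereas Lemma~\ref{lem:jet} can only lower the exponent of the coordinate. The freedom in the integer \(j\) reconciles the two.

\begin{proposition}\label{prop:passages}
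Let \(f\) alternate at \(N\) points and have a formula of size \(S\) and depth \(p\). Then there are a compact interval \(J\), a constant \(c\), and passages \(T_+\) and \(T_-\) defined on \(J\), of total length at most \(21\cdot2^{7p}S^2\), such that \(T_+-T_--c\) alternates at \(N\) points of \(J\).\end{proposition}

\begin{proof}
Let \(f\) alternate at \(t_1<\cdots<t_N\). Take \(\sigma_*>0\) as in Lemma~\ref{lem:words}, and apply that lemma with \(\lambda=2\cdot3^p\sigma_*\). After deleting the factors with \(c_i=0\), we obtain a word \(W_\eta\) representing \(e^{-\lambda t}f\), with
\[
\sigma_*\le\lambda_i\le3^{p+1}\sigma_*.
\]
For \(i=1,\cdots,L\), define
\[
j_i=\Bigl\lceil\frac{3i\lambda_i}{\sigma_*}\Bigr\rceil,\qquad
\alpha_i=\frac{\lambda_i}{j_i},\qquad D_i=2^{p+1}j_i,
\]
and put \(\alpha_{L+1}=\alpha_L/2\). Then \(3\le j_i\le3^{p+2}L\) and
\[
\frac{3i}{\sigma_*}\le\frac1{\alpha_i}\le\frac{3i+1}{\sigma_*}
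\qquad(1\le i\le L).
\]
Thus the \(\alpha_i\) decrease strictly, and \(\beta_i=\alpha_{i+1}/\alpha_i\) lies in \((0,1)\).

Let \(\psi_i\) be the function given by Lemma~\ref{lem:jet} for \(\beta_i\), \(j_i\), \(D_i\) and \(s=s_i=c_i\eta^{r_i}\). Put
\[
\Phi_i(y)=\psi_i(y)^{\beta_i},\qquad
\widetilde E_i(t)=\frac1{\alpha_i}\ln\psi_i(e^{\alpha_it}),
\]
so that
\begin{equation}\label{eq:conjugacy}
\Phi_i(e^{\alpha_it})=e^{\alpha_{i+1}\widetilde E_i(t)}.
\end{equation}
Since \(j_i\alpha_i=\lambda_i\) and \(r_iD_i/j_i\ge2\), Lemma~\ref{lem:jet} gives \(\widetilde E_i=E_{\lambda_i,s_i}+\OO(\eta^2)\) on bounded intervals. There the maps \(E_{\lambda_i,s_i}\) tend to the identity in \(C^1\). Hence
\begin{equation}\label{eq:expansion}
\widetilde E_L\circ\cdots\circ\widetilde E_1(t)
=W_\eta(t)+\OO(\eta^2)=t+\eta\bigl(e^{-\lambda t}f(t)+o(1)\bigr).
\end{equation}

Fix a sufficiently small \(\eta\). Then \(\Phi=\Phi_L\circ\cdots\circ\Phi_1\) is defined on an open interval containing \(J=[e^{\alpha_1t_1},e^{\alpha_1t_N}]\). By \eqref{eq:conjugacy} and \eqref{eq:expansion}, the function
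\[
\Phi(y)-y^{\alpha_{L+1}/\alpha_1}
\]
alternates at the points \(e^{\alpha_1t_1},\cdots,e^{\alpha_1t_N}\). The power is \(1\)-realizable by Lemma~\ref{lem:power}. By Lemma~\ref{lem:composition}, \(\Phi\) is \(\ell\)-realizable with
\[
\ell=\sum_{i=1}^L(D_i+1)\le19\cdot6^pL^2\le19\cdot96^pS^2\le19\cdot2^{7p}S^2.
\]

Approximating these two functions, we obtain passages \(T_+\) and \(T\) on \(J\), of total length at most \(\ell+1\), and constants \(\kappa>0\) and \(c'\), such that \(T_+-\kappa T-c'\) alternates at the same points. Exchanging the two passages if necessary, we may assume \(\kappa\ge1\). If \(\kappa=1\), take \(T_-=T\).

If \(\kappa>1\), take a strip with \(a=0\), \(b=-R\) and \(\xi_1^2-\xi_0^2=R^2(1-\kappa^{-2})\). As \(R\to\infty\), its transition map satisfies
\[
y\longmapsto-R+\sqrt{R^2\kappa^{-2}+2Ry+y^2}
=\kappa y-R+\frac R\kappa+\OO(R^{-1})
\]
on bounded intervals. For large \(R\), let \(T_-\) be \(T\) followed by this map, and adjust the constant. The total length is at most \(\ell+2\le21\cdot2^{7p}S^2\).
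\end{proof}

\section{The lower bound}

We now build a Li\'enard system whose displacement function is close to the difference of two given passages.

\begin{lemma}\label{lem:assembly}
Let \(T_+\) and \(T_-\) be passages of lengths \(\ell_+\) and \(\ell_-\), defined on a compact interval \(J\). Suppose that \(T_+-T_--c\) alternates at \(N\) points of \(J\). Then there are continuous piecewise linear functions \(F\) and \(g\) such that:
\begin{enumerate}
\item[\textnormal{\textbf{(i)}}] \(g\) is strictly increasing and \(g(0)=0\);
\item[\textnormal{\textbf{(ii)}}] \(F\) and \(g\) have at most \(2(\ell_++\ell_-)+4\) switching values altogether, all nonzero;
\item[\textnormal{\textbf{(iii)}}] system \eqref{eq:system} has at least \(N-1\) nested hyperbolic crossing limit cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define \(F\) and \(g\) for \(x\ge0\), using a small parameter \(\delta>0\) and a large parameter \(H_+\). Call \(a\xi_0+b\) and \(a\xi_1+b\) the \emph{initial} and \emph{final heights} of a strip \((\xi_0,\xi_1,a,b)\).

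Fix \(b_0<\min J\). List the strips of \(T_+\) in the order in which they act, and put the quadruple \((0,\delta,0,b_0)\) in front of them. Between any two consecutive members of this list, insert a \emph{connecting strip} with \(\xi\)-interval \([1,1+\delta]\). Its initial height is the final height of the preceding member, and its final height is the initial height of the next. End the list with one more connecting strip, whose final height is \(-H_+\). The list now has \(2\ell_++2\) members, which we write as \((\xi_0^i,\xi_1^i,a^i,b^i)\), \(i\ge1\).

Set \(X_0=0\), \(\kappa_1=1\) and
\[
X_i=X_{i-1}+\frac{\xi_1^i-\xi_0^i}{\kappa_i},\qquad
\kappa_{i+1}=\frac{\kappa_i\xi_1^i}{\xi_0^{i+1}}.
\]
On \([X_{i-1},X_i]\), define
\begin{equation}\label{eq:gluing}
\xi=\xi_0^i+\kappa_i(x-X_{i-1}),\qquad F(x)=a^i\xi+b^i,\qquad g(x)=\kappa_i\xi.
\end{equation}
Beyond the last point \(X=X_{2\ell_++2}\), put \(F=-H_+\) and extend the last affine piece of \(g\). Both functions are continuous, and the slopes \(\kappa_i^2\) of \(g\) are positive. Neither \(g\) nor \(X\) depends on \(H_+\). Under \eqref{eq:gluing}, the orbit equation
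\begin{equation}\label{eq:orbit}
\frac{\dd y}{\dd x}=-\frac{g(x)}{y-F(x)}
\end{equation}
becomes \eqref{eq:strip} for the \(i\)-th member of the list.

Follow the orbit from \((0,y)\), where \(y\in J\). The solutions defining \(T_+\) on \(J\) stay a positive distance above the lines \(a^i\xi+b^i\). On a connecting strip, \(F\) does not exceed the larger of its two heights. Therefore the added members of the list change \(y\) by \(\OO(\delta)\), uniformly for large \(H_+\). For small \(\delta\), the orbit stays above the graph of \(F\) and reaches \(x=X\) at a height
\[
\widetilde T_+(y)=T_+(y)+\OO(\delta).
\]
In \(x\ge X\), the function \((y+H_+)^2/2+\int_X^xg\) is a first integral. Thus the orbit returns to \(x=X\) at the height \(-2H_+-\widetilde T_+(y)\).

For large \(H_+\), we have \(F\ge-H_+\) on \([0,X]\). Since \(\dot y<0\) for \(x>0\), the rest of the orbit satisfies \(\dot x\le-H_+/2\) until it reaches the \(y\)-axis. On the way, its height changes by at most \((2/H_+)\int_0^Xg\). For fixed \(\delta\), it therefore meets the axis at the height
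\[
R_+(y)=-2H_+-\widetilde T_+(y)+\OO(H_+^{-1}).
\]

Apply the same construction to \(T_-\), with the same \(b_0\) and \(\delta\) and with a parameter \(H_-\). Denote the resulting functions by \(F_-\) and \(g_-\), and the resulting map by \(R_-\). For \(x<0\), put \(F(x)=F_-(-x)\) and \(g(x)=-g_-(-x)\). Near the origin, \(F=b_0\) and \(g(x)=x\), so \textbf{(i)} and \textbf{(ii)} hold.

Reflecting \(x\) and reversing time shows that the backward orbit from \((0,y)\) next meets the \(y\)-axis at \((0,R_-(y))\). Hence every zero of the analytic function \(\Delta=R_--R_+\) on \(J\) gives a periodic orbit. This orbit surrounds the equilibrium and crosses every switching line transversely. Different zeros give different orbits. If \(H_-=H_++c/2\), then
\[
\Delta=\widetilde T_+-\widetilde T_--c+\OO(H_+^{-1}).
\]
Choose first \(\delta\) small and then \(H_+\) large. Then \(\Delta\) alternates at \(N\) points of \(J\).

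It remains to make the zeros simple. We claim that \(\partial R_-/\partial H_-<0\). Increasing \(H_-\) does not raise \(F_-\) anywhere, so the derivative of the right-hand side of \eqref{eq:orbit}, for the pair \((F_-,g_-)\), with respect to \(H_-\) is nonnegative. By the variational equation, \(\partial y/\partial H_-\ge0\) along the upper arc, on which \(x\) increases. After the reflection \(y\mapsto-2H_--y\), this derivative is at most \(-2\). It stays negative along the lower arc, on which \(x\) decreases. This proves the claim.

Consequently, the zero set of \(\Delta\) in the \((y,H_-)\)-plane is a smooth curve. Apply Sard's theorem to its projection on the \(H_-\)-axis. After an arbitrarily small change of \(H_-\), all zeros of \(\Delta\) in the interior of \(J\) are simple, and \(\Delta\) still alternates at \(N\) points. At each of these zeros, the return map \(R_-^{-1}\circ R_+\) has multiplier \(R_+'/R_-'\ne1\). This proves \textbf{(iii)}.
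\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Apply Proposition~\ref{prop:passages} to the function of Proposition~\ref{prop:sum}, with \(N=q^{q^3}\). The two passages have total length at most
\[
21\cdot q^{7q^2}\cdot q^{16q^2}=21\,q^{23q^2}.
\]
Lemma~\ref{lem:assembly} gives a continuous system with at least \(q^{q^3}-1\) nested hyperbolic crossing limit cycles. Its number of switching values is at most
\[
42\,q^{23q^2}+4\le q^{24q^2}\le m.
\]
Select \(q^{q^3}-1\) of these cycles. Add positive points lying to the right of all of them, so that the list of switching values has exactly \(m\) members \(x_1,\cdots,x_m\).

The selected cycles cross the switching lines transversely. Near each cycle, the return map therefore depends analytically on the initial point and on the coefficients of the affine pieces of \(F\). By the implicit function theorem, all the selected cycles persist as hyperbolic crossing limit cycles under small changes of these coefficients. For small \(\zeta>0\), the functions
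\[
F^c(x)=F(x)+\zeta\sum_{i=1}^m|x-x_i|,\qquad
F^d(x)=F(x)+\zeta\sum_{i=1}^m\sgn(x-x_i)
\]
are such changes. They satisfy \((F^c,g)\in\mathcal L_m^c\) and \((F^d,g)\in\mathcal L_m^d\), as required.
\hfill\(\Box\)

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:growth}.}
Let \(q\) be the largest even integer with \(q^{24q^2}\le m\). As \(m\to\infty\), we have \(\ln m\sim24q^2\ln q\) and \(\ln\ln m\sim2\ln q\). Hence \(\ln m/\ln\ln m\sim12q^2\), and
\[
\frac{\ln\bigl(q^{q^3}-1\bigr)}{\ln m}\sim\frac q{24}
\sim\frac1{24\sqrt{12}}\sqrt{\frac{\ln m}{\ln\ln m}}.
\]
Since \(24\sqrt{12}<100\), the estimate follows from Theorem~\ref{thm:main}.
\hfill\(\Box\)

\medskip
We close with a comparison with the case \(g(x)=x\). For the systems of Lemma~\ref{lem:assembly}, the usual substitution \(\bar x=\sgn(x)\bigl(2\int_0^xg\bigr)^{1/2}\), together with a change of time, makes the restoring force linear. By \eqref{eq:gluing}, \(\xi^2-\bar x^2\) is constant on each piece, so the pieces of \(F\) become
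\[
a\sqrt{\bar x^2+\mathrm{const}}+b.
\]
Thus the classical system \(\dot x=y-F(x)\), \(\dot y=-x\) has no polynomial bound in the number of pieces when the graph of \(F\) consists of segments and arcs of hyperbolas. If only segments are allowed, the \(\xi\)-intervals of a passage must be consecutive, and Lemma~\ref{lem:composition} is no longer available. Whether the number of limit cycles is polynomially bounded in that case remains open.

\end{document}
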